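\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\begin{document}
\title[Counting extensions of local function fields]
{Counting extensions of local function fields with arbitrary Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

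\begin{abstract}
We count extensions of $\F_q((t))$ with a given transitive Galois group $G$ by discriminant. For every group $G$ that occurs, we prove that the counting function has a growth exponent, and we bound it in terms of the normal $p$-subgroups of $G$. We prove an asymptotic formula with explicit exponents whenever the largest normal $p$-subgroup is abelian, and for a second class of groups whose wild inertia can have any nilpotency class. There is no restriction on $p$, on $q$, or on the tame quotient.
\end{abstract}
\maketitle

\section{Introduction}

How many extensions of a field have a prescribed Galois group and bounded discriminant? Over number fields, Malle \cite{Mal} predicts the answer $cX^a(\log X)^{b-1}$. In characteristic $p$ the question already arises for the local field $F=\F_q((t))$, which has infinitely many wildly ramified extensions of degree $p$.

Let $G\le S_n$ be transitive. For a field $K\subset F^{\rm sep}$ of degree $n$ over $F$, the notation $\Gal(K/F)=G$ means that the Galois group of the normal closure acts on the embeddings of $K$ as $G$ does on $n$ points. For integers $x$ we put
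\[
Z(F,G;x):=\#\{K:\ \Gal(K/F)=G,\ \disc(K/F)\le x\},
\]
where $\disc$ is the discriminant exponent. Let $P$ be the largest normal $p$-subgroup of $G$. If $P=1$, all these fields are tamely ramified and their number is finite. \emph{We assume throughout that $P\neq1$ and that $G$ occurs over $F$.}

Put $\kappa:=1-1/p$. For $N\le G$ let $\ell(N):=\log_p|N|$, and let $\ind(N)$ be $n$ minus the number of orbits of $N$. We define
\[
a^*:=\max\Big\{\kappa\,\frac{\ell(N)}{\ind(N)}:\ 1\ne N\trianglelefteq G,\ N\le P\Big\}.
\]
The subgroups attaining the maximum are called \emph{extremal}, and $b^*$ denotes their number. They form a chain (Lemma~\ref{chain}). Our first result applies to all groups.

\begin{thm}\label{all}
For every $G$ there is a real number $\alpha=\alpha(F,G)>0$ such that
\[
Z(F,G;x)=q^{\alpha x+o(x)}\qquad(x\to\infty).
\]
Moreover $Z(F,G;x)\ll x^{b^*-1}q^{a^*x}$, and $\kappa\ell(A)/\ind(A)\le\alpha\le a^*$ for every elementary abelian normal $p$-subgroup $A\ne1$.
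\end{thm}

For two classes of groups we obtain the precise asymptotics.

\begin{thm}\label{exact}\leavevmode
\begin{enumerate}
\item Suppose that the largest extremal subgroup is elementary abelian. Then
\[
Z(F,G;x)\sim\beta(x)\,x^{b^*-1}q^{a^*x}
\]
for a positive function $\beta$ of period $p\cdot\gcd\{\ind(N):N\text{ extremal}\}$.
\item Suppose that $P$ is abelian. Then $\sum_x Z(F,G;x)X^x$ is rational, and
\[
Z(F,G;x)\sim\beta(x)\,x^{b-1}q^{ax},\qquad
a=\kappa\max\frac{\sum_{j}\varphi(p^j)\,\ell(N_j)}{\sum_{j}\varphi(p^j)\ind(N_j)},
\]
for a positive periodic function $\beta$. Here $\varphi$ is Euler's function, and the maximum is over all chains $N_0>\dots>N_k=1$ of normal $p$-subgroups with $k\ge1$ and $N_j^p\le N_{j+1}$. The integer $b$ depends only on $p$ and $G$, and is given in Definition~\ref{adm}.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}\leavevmode
\begin{enumerate}
\item If $p^2\nmid n$, then $Z(F,G;x)\sim\beta(x)q^{\ell(P)x/n}$ with $\beta$ of period $(p-1)n$.
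\item If $P$ is abelian and semiregular, then $Z(F,G;x)\sim\beta(x)q^{ax}$ with $\beta$ periodic and
\[
a=\frac{\kappa}{n}\cdot\frac{\sum_{j\ge1}p^{-j}\,\ell(P[p^j])}{\sum_{j\ge1}p^{-j}\,(1-|P[p^j]|^{-1})}.
\]
\end{enumerate}
\end{cor}

The second part covers all primitive groups, all Frobenius groups with abelian kernel, and Galois extensions for every group with abelian $P$.

The main theorem of Kl\"uners and M\"uller \cite{KM26} treats the groups $C_p^\ell\rtimes C_d$, where $p\nmid d$ and $C_p^\ell$ is a cyclic $\F_p[C_d]$-module, on $pd$ and on $dp^\ell$ points. In both cases $P$ is the only extremal subgroup, and Theorem~\ref{exact}(1) gives their exponents and periods. The factor $x^{b-1}$ does not appear there, but it is needed for other actions of the same groups (Example~\ref{ex}).

For groups outside Theorem~\ref{exact} we do not prove an asymptotic equivalence, nor that $\alpha$ is rational. Section~\ref{sec:all} relates the count to volumes on the wild quotient $\mathbb A^{|G|}/G$, and general rationality results for such volumes are open in small characteristic, see \cite{Clu}.

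\subsection{History}
Lagemann \cite{Lag} counted abelian $p$-extensions of $F$ by discriminant. Counts of abelian extensions by conductor are in \cite{KM20,Gun}. M\"uller's thesis \cite{Mue} treats the above groups on $pd$ points and transitive subgroups of $C_p\wr C_p$. Seguin \cite{Seg} gives exact discriminant counts for $C_p\rtimes C_{p-1}$, and Tavernier and Yasuda \cite{TY} count $C_p\rtimes C_m$-extensions by ramification jump. Gundlach and Seguin \cite{GS} bound the number of extensions with bounded last jump for $p$-groups of class two. Parameter spaces with fixed ramification filtration are studied in \cite{Pri,OP}.

We use several ideas from earlier work. Lifting along a chief series is the method of \cite{Pri}, and summing dominant abelian fibres is the strategy of \cite{ALWW} over number fields. Lemma~\ref{units} combines the periodic module structure of \cite{KM26} with the description of unit groups used in \cite{KM20,Gun}. The translation into volumes is due to Serre \cite{Ser78}, and to Yasuda \cite{Yas} for quotient varieties. The supremum in the proof of Proposition~\ref{poly} is a log discrepancy, as in \cite{Tem,Can}. Choosing coordinates with nearly maximal Jacobian is inspired by \cite{Gre}, and the substitution $t\mapsto t^s$ by the scaling of contact loci \cite{ELM,Zhu}.

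\subsection{Structure of the paper}
Section~2 introduces ramification types and Artin--Schreier theory with coefficients in a Galois module. Section~3 bounds the number of extensions of each type and sums these bounds. The two parts of Theorem~\ref{exact} are proved in Sections~4 and~5.

Section~6 proves Theorem~\ref{all}. If there are many extensions with one large discriminant, we find a single power series family containing many of them. Rescaling this family gives many extensions for every larger bound.

\section{Preliminaries}

Let $\cO=\F_q[[t]]$, let $v$ be the valuation of $F$, and let $\Gamma=\Gal(F^{\rm sep}/F)$ with upper ramification groups $\Gamma^u$. We use \cite{Ser79} for ramification theory and local class field theory. Homomorphisms and cocycles are continuous. Since $\Gamma$ has $p$-cohomological dimension at most one, homomorphisms from $\Gamma$ lift along surjections whose kernel is a $p$-group \cite[I.3.4, II.2.2]{Ser97}.

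\subsection{Ramification types}
Let $G_1$ be a point stabiliser. The fields we count are the fixed fields of $\rho^{-1}(G_1)$ for surjections $\rho\colon\Gamma\to G$. Two surjections give the same field exactly when they differ by an automorphism of $G$ preserving $G_1$. So $Z(F,G;x)$ is a constant multiple of
\[
Z(x):=\#\{\rho\colon\Gamma\twoheadrightarrow G:\ \disc(\rho)\le x\},
\]
where $\disc(\rho)$ is the discriminant exponent of the associated field.

\begin{dfn}
A \emph{type} is a non-increasing, left-continuous function $\tau$ from $(0,\infty)$ to the normal $p$-subgroups of $G$, with $\tau(u)=1$ for large $u$. It is \emph{integral} if its jumps lie in $|G|^{-1}\Z$. We put
\[
\ell(\tau):=\int_0^\infty\ell(\tau(u))\,du,\qquad \ind(\tau):=\int_0^\infty\ind(\tau(u))\,du .
\]
\end{dfn}

For $N\ne1$ let $\tau_N$ be the length of the interval where $\tau(u)=N$. We identify $\tau$ with the vector $\sum_N\tau_N[N]$. Types are then the non-negative real vectors supported on a chain, and $\ell$ and $\ind$ are linear forms. We measure distances in the maximum norm.

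A surjection $\rho$ has the integral type $\tau_\rho(u):=\rho(\Gamma^u)$. As the discriminant is the Artin conductor of the permutation representation,
\begin{equation}\label{disc}
\disc(\rho)=\ind(\rho(\Gamma^0))+\ind(\tau_\rho),\qquad 0\le\ind(\rho(\Gamma^0))<n.
\end{equation}

\subsection{Artin--Schreier theory for Galois modules}
Let $L/F$ be a finite Galois extension with group $H$, possibly wildly ramified, and let $V$ be a finite $\F_p[H]$-module. Let $\Fr$ be the $p$-th power map on the second factor of $V\otimes F^{\rm sep}$. The Artin--Schreier sequence and Hilbert 90 give a surjection
\[
\delta\colon(V\otimes L)^H\to H^1(\Gamma,V),
\]
functorial in $V$, whose kernel is the image of $\Fr-1$. Since $L/F$ is separable, $L=L^p\oplus L'$ with $L':=\bigoplus_{i=1}^{p-1}t^iL^p$. Put $D(V):=(V\otimes L')^H$. By the normal basis theorem, $L'$ is a free $F^p[H]$-module of rank $p-1$. Hence $D$ is exact and
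\begin{equation}\label{dimD}
\dim_{F^p}D(V)=(p-1)\dim V.
\end{equation}
A cocycle \emph{vanishes beyond $u$} if it is zero on $\Gamma^w$ for all $w>u$. For large $u$ this depends only on its class.

\begin{lem}\label{AS}\leavevmode
\begin{enumerate}
\item[(a)] There is a $u_*$ such that for $u\ge u_*$ the set
\[
\Lambda_u(V):=\{x\in D(V):\delta(x)\text{ vanishes beyond }u\}
\]
is an $\F_q[[t^p]]$-lattice, and $\Lambda_{u+p}(V)=t^{-p}\Lambda_u(V)$.
\item[(b)] The restriction of $\delta$ to $D(V)$ has compact open kernel and finite cokernel.
\item[(c)] For $u\ge0$, there are $O(q^{\kappa u\dim V})$ cocycles $\Gamma\to V$ vanishing beyond $u$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\neq y\in L'$ put $o(y):=-\max_{z\in L}v_L(y-z^p)$, and put $o(0):=-\infty$. This is the logarithm of a norm on the finite-dimensional $F^p$-space $L'$. Hence $o(y)\le-v_L(y)\le o(y)+C$ for some $C>0$.

Write $y=y_1+z^p$ with $v_L(y_1)=-o(y)$. By maximality $p\nmid o(y)$, and we have $-v_L(z)\le(o(y)+C)/p$. The elements $y$ and $y_1+z$ define the same Artin--Schreier character of $\Gamma_L$. So for $m\ge C$ this character has break at most $m$ if and only if $o(y)\le m$.

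Let $e$ be the ramification index of $L/F$. For large $w$ we have $\Gamma^w=\Gamma_L^{ew-c}$ with a constant $c$. So for large $u$ the set $\Lambda_u(V)$ is defined by the inequalities $o(\chi(x))\le eu-c$, where $\chi\in\Hom(V,\F_p)$. Since $o(t^{-p}y)=o(y)+pe$, we get (a).

The kernel of $\delta$ contains all elements whose coordinates have positive valuation, and its intersection with $D(V)$ lies in $\Lambda_{u_*}(V)$. This gives the first half of (b). Any $x\in(V\otimes L)^H$ can be written as $x'+\Fr(x_1)$ with $x'\in D(V)$ and $x_1\in(V\otimes L)^H$, and then $\delta(x)=\delta(x')+\delta(x_1)$. If $x$ has pole order $m$, then $x_1$ has pole order at most $m/p+O(1)$. By iterating, we see that the cokernel is represented by a fixed compact set. It is finite because $\ker\delta$ is open.

Part (c) follows from (a), (b) and \eqref{dimD}.
\end{proof}

\section{Types and Discriminants}

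The following bound is the source of all our exponents.

\begin{pro}\label{upper}
The number of surjections of type $\tau$ is $O(q^{\kappa\ell(\tau)})$, uniformly in $\tau$.
\end{pro}

\begin{proof}
Refine the values of $\tau$ to a maximal chain $P=N_0>\dots>N_r=1$ of normal subgroups of $G$. The chief factors $V_i=N_{i-1}/N_i$ are $\F_p[G/P]$-modules. Let $u_i$ be the length of the interval on which $\tau(u)\ge N_{i-1}$. Then $\ell(\tau)=\sum u_i\dim V_i$.

The reduction $\rho\bmod P$ is tame, so there are finitely many choices for it. Given $\rho\bmod N_{i-1}$, two choices for $\rho\bmod N_i$ differ by a cocycle $\Gamma\to V_i$ vanishing beyond $u_i$. Now apply Lemma~\ref{AS}(c).
\end{proof}

\begin{lem}\label{chain}
The extremal subgroups form a chain.
\end{lem}

\begin{proof}
The function $h(N):=a^*\ind(N)-\kappa\ell(N)$ is non-negative on normal $p$-subgroups. Let $N_1,N_2$ be extremal. The orbits of a normal subgroup have a common size. Denote these sizes for $N_1\cap N_2$, $N_1$, $N_2$, $N_1N_2$ by $m_0,m_1,m_2,m_3$, and assume $m_1\le m_2$. Then
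\[
0\le h(N_1\cap N_2)+h(N_1N_2)=a^*n\Big(\frac1{m_1}+\frac1{m_2}-\frac1{m_0}-\frac1{m_3}\Big).
\]
If $m_0<m_1$, then $1/m_0\ge2/m_1$ and the right side is negative. So $m_0=m_1$. Each orbit of $N_1$ therefore lies in an orbit of $N_2$, which gives $m_3=m_2$. Thus $h(N_1\cap N_2)=0=h(N_1)$, and so $\ell(N_1\cap N_2)=\ell(N_1)$.
\end{proof}

The next two lemmas convert bounds for types into bounds for $Z(x)$.

\begin{lem}\label{sum}
Let $\cC\neq\{0\}$ be a finite union of polyhedral cones of types which contains every $\tau_\rho$. Let $a$ be the maximum of $\kappa\ell/\ind$ on $\cC\setminus\{0\}$. Put $h:=a\ind-\kappa\ell$, and let $b$ be the dimension of $\cC_0:=\cC\cap\ker h$. Then $Z(x)\ll x^{b-1}q^{ax}$. Uniformly in $R\ge0$, the surjections with $h(\tau_\rho)\ge R$ contribute $O(x^{b-1}q^{ax-R/2})$.
\end{lem}

\begin{proof}
For an integer $j\ge0$, consider the integral $\tau\in\cC$ with $\ind(\tau)\le x$ and $j\le ax-\kappa\ell(\tau)<j+1$. For these, both $h(\tau)$ and $x-\ind(\tau)$ are $O(j+1)$. Write $\tau$ as a non-negative combination of generators of one of the cones. The generators outside $\cC_0$ have coefficients $O(j+1)$. So $\tau$ is within $O(j+1)$ of the $(b-1)$-dimensional set $\cC_0\cap\{\ind=x\}$.

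There are thus $O(x^{b-1}(j+1)^{O(1)})$ such types. Each contributes $O(q^{ax-j})$ by Proposition~\ref{upper}. Sum over $j>R-1$.
\end{proof}

Taking for $\cC$ the set of all types and using Lemma~\ref{chain}, we obtain
\begin{equation}\label{upperall}
Z(x)\ll x^{b^*-1}q^{a^*x}.
\end{equation}

\begin{lem}\label{lower}
Let $\cC_0$ be a polyhedral cone of types, of dimension $b\geq1$, on which $\kappa\ell=a\ind$. Suppose there is a $u_*$ such that, uniformly in $\tau\in\cC_0$, there are $\gg q^{\kappa\ell(\tau)}$ surjections $\rho$ with $\rho(\Gamma^u)\le\tau(u)$ for all $u>u_*$. Then $Z(x)\gg x^{b-1}q^{ax}$ for large $x$.
\end{lem}

\begin{proof}
Let $\tau^+$ equal $P$ on $(0,u_*]$ and $\tau$ elsewhere. The given surjections satisfy $\tau_\rho\le\tau^+$ pointwise. If $\ell(\tau^+)-\ell(\tau_\rho)\le j$, then $\tau_\rho$ is within $j$ of $\tau^+$, which leaves $O((j+1)^{O(1)})$ integral types. By Proposition~\ref{upper} there is therefore an $R$, independent of $\tau$, such that at least half of these $\rho$ have type within $R$ of $\tau$.

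Choose $\gg x^{b-1}$ types $\tau\in\cC_0$ with $\ind(\tau)=x-n(u_*+1)$ and mutual distances greater than $2R$. They give disjoint sets of $\gg q^{ax}$ surjections each. By \eqref{disc}, all of these have discriminant at most $x$.
\end{proof}

\section{Counting with an Elementary Abelian Kernel}

Let $A\ne1$ be an elementary abelian normal $p$-subgroup of $G$. Fix a surjection $\bar\rho\colon\Gamma\to G/A$ and a lift $\rho_0\colon\Gamma\to G$. The lifts of $\bar\rho$ are the maps $c\rho_0$ for cocycles $c\colon\Gamma\to A$. Choose $u_*$ so large that $\rho_0(\Gamma^{u_*})=1$, that Lemma~\ref{AS}(a) applies to all quotients of $A$, and that $H^1(\Gamma,A)/\delta D(A)$ has representatives vanishing beyond $u_*$.

For a type $\sigma$ with $\sigma(u)=A$ on $(0,u_*]$, let $E(\sigma)$ be the number of cocycles with $c(\Gamma^u)\le\sigma(u)$ for all $u>u_*$.

\begin{lem}\label{stretch}
There is a $C=C(\bar\rho)\ge u_*$ such that $\sigma_B\ge C$ implies
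\[
E(\sigma+p[B])=q^{(p-1)\ell(B)}E(\sigma).
\]
In particular, $E(\sigma)\gg q^{\kappa\ell(\sigma)}$.
\end{lem}

\begin{proof}
Let $A=N_0>\dots>N_r=1$ be the values of $\sigma$ and $u_1<\dots<u_r$ its jumps. By Lemma~\ref{AS}(b) and the choice of $u_*$, the number $E(\sigma)$ is a fixed multiple of the volume of
\[
\Lambda:=\{x\in D(A):\ x\bmod D(N_i)\in\Lambda_{u_i}(A/N_i)\text{ for }1\le i\le r\}.
\]
Let $B=N_j$. Adding $p[B]$ increases the jumps $u_i$ with $i>j$ by $p$. For $j=0$ this multiplies $\Lambda$ by $t^{-p}$, and we conclude by \eqref{dimD}.

For $j>0$ fix a linear splitting $D(A)=D(A/B)\oplus D(B)$. By Lemma~\ref{AS}(a) it maps $\Lambda_u(A/B)$ into $\Lambda_{u+C}(A)$ for some $C$ and all $u\ge u_*$. The conditions with $i\le j$ involve only the first component. If $u_{j+1}-u_j\ge C$, they force that component to satisfy the conditions with $i>j$ as well. So $\Lambda=\Lambda'\oplus\Lambda''$, where $\Lambda'\subset D(A/B)$ is defined by the conditions with $i\le j$, and $\Lambda''\subset D(B)$ by those with $i>j$. Adding $p[B]$ fixes $\Lambda'$ and multiplies $\Lambda''$ by $t^{-p}$. This proves the formula.

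Applying the formula repeatedly reduces the lower bound to bounded $\sigma$, where $E(\sigma)\ge1$ suffices.
\end{proof}

\begin{cor}\label{lowerel}
The hypothesis of Lemma~\ref{lower} on the number of surjections holds for all types with values in $A$.
\end{cor}

\begin{proof}
Take $\rho_0$ surjective, and fix finitely many elements of $\Gamma$ whose images generate $G$. The cocycles vanishing at these elements form a subgroup of finite index, and for them $c\rho_0$ is surjective. Now apply Lemma~\ref{stretch} to the type which equals $A$ on $(0,u_*]$ and $\tau$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}(1)]
Write $a=a^*$ and $b=b^*$, and let $A=A_1>\dots>A_b$ be the extremal subgroups. For an integral type $\tau$, let $M(\bar\rho,\tau)$ be the number of surjective lifts of $\bar\rho$ of type $\tau$. We claim that
\begin{equation}\label{rec}
M(\bar\rho,\tau+p[A_k])=q^{(p-1)\ell(A_k)}M(\bar\rho,\tau)\qquad(1\le k\le b)
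\end{equation}
whenever $\tau_{A_1},\dots,\tau_{A_b}\ge C(\bar\rho)+1$.

Both sides vanish unless $\bar\rho(\Gamma^u)=\tau(u)A/A$ for all $u$, so assume this. Put $\sigma(u):=\tau(u)\cap A$, with values $N_i$ and jumps $u_i$ as above. Then $c\rho_0$ is surjective of type $\tau$ if and only if $c(\Gamma^u)=\sigma(u)$ for all $u>u_*$. By descending induction on $i$, this means that $c$ is counted by $E(\sigma)$ and that $c(\Gamma^{u_i})N_i=N_{i-1}$ for all $i$.

The jumps of $c\rho_0$ lie in $|G|^{-1}\Z$. So imposing $c(\Gamma^{u_i})\le M_i$, for a submodule $N_i\le M_i\le N_{i-1}$, amounts to replacing $\sigma$ by $M_i$ on $(u_i-|G|^{-1},u_i]$. M\"obius inversion over the tuples $(M_i)$ expresses $M(\bar\rho,\tau)$ as a linear combination of the values of $E$ at these modified types, with coefficients depending only on the groups. The modifications commute with adding $p[A_k]$. Hence Lemma~\ref{stretch} gives \eqref{rec}.

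Now write $\tau=\tau'+\sum s_k[A_k]$, with $\tau'$ supported on non-extremal groups, and fix $R$. By Lemma~\ref{sum}, the types with $h(\tau')\ge R$ contribute $O(x^{b-1}q^{ax-R/2})$ to $Z(x)$. Only finitely many $\tau'$ remain. Each allows only finitely many $\bar\rho$, because $\bar\rho(\Gamma^u)=1$ for $u>\sum_N\tau'_N$.

Fix such a pair $(\tau',\bar\rho)$. By Proposition~\ref{upper}, the terms with some $s_k<C(\bar\rho)+1$ contribute $o(x^{b-1}q^{ax})$. In the other terms the inertia group contains $A$, so it is determined by $\bar\rho$. Put $w_k:=p\ind(A_k)$, so that $(p-1)\ell(A_k)=aw_k$. We sort the $s_k$ modulo $p$ and use \eqref{disc} and \eqref{rec}. These terms then form finitely many sums of the shape
\[
M_0\sum_{0\le y\le x-d_0}q^{ay}\,\#\Big\{j\in\N^b:\ \sum j_kw_k=y\Big\}.
\]
Let $\omega:=\gcd(w_1,\dots,w_b)$. The inner count is zero unless $\omega\mid y$, and then it is asymptotic to a constant times $y^{b-1}$. So each sum, divided by $x^{b-1}q^{ax}$, converges on every residue class of $x$ modulo $\omega$. Letting $R\to\infty$ gives the same for $Z(x)$. The limits are positive by Lemma~\ref{lower} and Corollary~\ref{lowerel}.
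\end{proof}

If $p^2\nmid n$, every normal $p$-subgroup $N\ne1$ has orbits of size $p$. Then $N$ is elementary abelian and $\ind(N)=\kappa n$. This proves Corollary~\ref{cor}(1).

\begin{exm}\label{ex}
(a) Let $p=2$, and let $G=C_2\times A_4$ act on the $12$ cosets of a subgroup of order two of $A_4$. The groups $C_2$, $V_4$ and $C_2\times V_4$ have $\ind=6,6,9$. The last two are extremal, so $Z(F,G;x)\sim\beta(x)\,x\,q^{x/6}$.

(b) Let $H$ be any $p$-group of order greater than $p$, acting regularly, and let $G=C_p\wr H$. A normal $p$-subgroup $N$ lies in a product of Sylow subgroups of the symmetric groups on its orbits. This gives $\ell(N)\le\ind(N)/(p-1)$, with equality only for the full product. Equality holds for the base group. A larger extremal subgroup would give a $p$-cycle in $H$, which is impossible. Hence $Z(F,G;x)\sim\beta(x)q^{x/p}$.
\end{exm}

\section{Counting with Abelian Wild Inertia}

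In this section $P$ is abelian, and we write it additively.

\begin{dfn}\label{adm}
A type is \emph{admissible} if $p\cdot\tau(u)\le\tau(pu)$ for all $u$. Let $a$ be the maximum of $\kappa\ell/\ind$ on non-zero admissible types. Let $b$ be the dimension of the set of admissible types with $\kappa\ell=a\ind$.
\end{dfn}

The types supported on a maximal chain $P=N_0>\dots>N_r=0$ are described by the numbers $0\le u_1\le\dots\le u_r$ from the proof of Proposition~\ref{upper}. Admissibility means that $pu_i\le u_j$ whenever $pN_{i-1}\not\le N_j$. So the admissible types form a finite union of polyhedral cones.

On an extreme ray, the non-zero $u_i$ are connected by equalities $u_i=u_j$ or $pu_i=u_j$, since otherwise one connected component could be rescaled alone. The jumps are therefore proportional to $1,p,\dots,p^{k-1}$ for some $k$. This gives the formula for $a$ in Theorem~\ref{exact}(2).

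\subsection{The module of one-units}
Fix a surjection $\bar\rho\colon\Gamma\to H:=G/P$, with corresponding field $L$. As $H$ has no non-trivial normal $p$-subgroup, $L/F$ is tame, and there are finitely many $\bar\rho$. Let $e$ be the ramification index and $U^m$ the higher unit groups of $L$. We allow $p$ to divide $|H|$.

\begin{lem}\label{units}
There are projective $\Z_p[H]$-modules $Q_i$, depending only on $i\bmod e$, with $\bigoplus_{i\bmod e}Q_i\cong\Z_p[H]^{[\F_q:\F_p]}$, and an isomorphism $U^1\cong\prod_{i\geq1,\,p\nmid i}Q_i$. It identifies $U^m$ with $\prod p^{j(i)}Q_i$, where $j(i)\ge0$ is minimal with $ip^{j(i)}\ge m$.
\end{lem}

\begin{proof}
Let $k_L$ be the constant field of $L$, and choose a uniformiser with $\pi^e\in k_Lt$. The spaces $V_i=k_L\pi^i$ are $H$-stable, and $V_{i+e}=tV_i$. By Noether's normal integral basis theorem, $\bigoplus_{i=0}^{e-1}V_i\cong\cO_L/t\cong\F_q[H]$. So $V_i$ is projective over $\F_p[H]$. Let $Q_i$ be its projective lift to $\Z_p[H]$.

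Lift the map $Q_i\to V_i\cong U^i/U^{i+1}$ to $Q_i\to U^i$. Raising to the power $p^j$ is a bijection $U^i/U^{i+1}\to U^{ip^j}/U^{ip^j+1}$. So the product map $\prod_{p\nmid i}Q_i\to U^1$ respects the stated filtrations and is bijective on graded pieces. Both sides are complete, and the lemma follows.
\end{proof}

For a submodule $N\le P$ we get
\begin{equation}\label{block}
\prod_i|\Hom_H(Q_i,N)|=q^{(p-1)\ell(N)},
\end{equation}
where $i$ runs over the integers prime to $p$ among any $pe$ consecutive ones.

Let $\tilde L$ be the maximal abelian pro-$p$ extension of $L$, and put $\mathcal E=\Gal(\tilde L/F)$. Every lift of $\bar\rho$ factors through $\mathcal E$. As $p\nmid e$, class field theory gives $\Gal(\tilde L/L)=t^{\Z_p}\times U^1$ as an $H$-module, and the image of $\Gamma^u$ is $U^{\lceil eu\rceil}$ for $u>0$. Lemma~\ref{units} gives $H^2(H,U^1)=0$, so $\mathcal E/t^{\Z_p}$ splits over $U^1$. Hence $\mathcal E=U^1\rtimes T$, where $T$ is an extension of $H$ by $\Z_p$.

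A lift $\rho$ is therefore a pair $(\rho_T,\phi)$. Here $\rho_T$ is one of the finitely many lifts on $T$, and $\phi=(\phi_i)_i\in\Hom_H(U^1,P)=\bigoplus_{p\nmid i}\Hom_H(Q_i,P)$ is arbitrary. We have $\rho(\Gamma^u)=\phi(U^{\lceil eu\rceil})$ for $u>0$. The image and the inertia group of $\rho$ depend only on $\rho_T$ and $\phi(U^1)$.

\subsection{The asymptotics}

\begin{proof}[Proof of Theorem~\ref{exact}(2)]
We first determine the order of magnitude. Every $\tau_\rho$ is admissible, because $(U^m)^p\subset U^{pm}$.

Conversely, fix a surjection $(\rho_T,\phi^0)$, and an $i_0\geq1$ with $\phi_i^0=0$ for $i>i_0$. Given an admissible $\tau$, take $\phi_i=\phi_i^0$ for $i\le i_0$ and any $\phi_i\in\Hom_H(Q_i,\tau(i/e))$ for $i>i_0$. By \eqref{block} this gives $\gg q^{\kappa\ell(\tau)}$ surjections. By Lemma~\ref{units} and admissibility, they satisfy $\rho(\Gamma^u)\le\tau(u)$ for $u>i_0|P|$. Lemmas~\ref{sum} and~\ref{lower} now give
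\begin{equation}\label{order}
Z(x)\asymp x^{b-1}q^{ax}.
\end{equation}

We turn to rationality. Fix $\bar\rho$, $\rho_T$, and submodules $N_0>\dots>N_r=0$ of $P$ such that $N_0$ and $\rho_T(T)$ generate $G$. For integers $0=m_0<m_1<\dots<m_r$, put $N(m):=N_s$ when $m_s<m\le m_{s+1}$, with $m_{r+1}=\infty$. Let $M(\mathbf m)$ be the number of $\phi$ with $\phi(U^m)=N(m)$ for all $m\ge1$. It is zero unless $pN(m_s)\le N(pm_s)$ for all $s\ge1$, which we now assume. By Lemma~\ref{units} and descending induction on $m$, the condition on $\phi$ is
\[
p^j\phi_i(Q_i)+N(ip^j+1)=N(ip^j)\qquad(p\nmid i,\ j\ge0).
\]
Thus $M(\mathbf m)=\prod_iw_i$, where $w_i$ counts the possible $\phi_i$.

If $i$ is not the prime-to-$p$ part of one of $m_1,\dots,m_r$, then $w_i=|\Hom_H(Q_i,N(i))|$. Let $p^k$ be the exponent of $P$. If $p^k$ divides one of $m_1,\dots,m_r$, then $M(\mathbf m)=0$. Otherwise each remaining $w_i$ depends only on $i\bmod e$ and on the groups $N(ip^j)$ and $N(ip^j+1)$ with $j<k$.

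Partition the tuples $\mathbf m$ by their residues modulo $ep^k$ and by the signs of all $p^jm_s-p^{j'}m_{s'}$ with $0\le j,j'\le k$. All the data just listed are constant on each part. So by \eqref{block} we have, on each part,
\[
M(\mathbf m)=c\prod_{s=1}^rq^{\kappa(m_s-m_{s-1})\ell(N_{s-1})/e}
\]
with a constant $c\ge0$. By \eqref{disc}, the discriminant is a constant plus $e^{-1}\sum(m_s-m_{s-1})\ind(N_{s-1})$.

By triangulation, each part is a finite disjoint union of translates of free commutative monoids. Summing geometric series shows that $\sum Z(x)X^x$ is rational, and that its poles are positive real numbers times roots of unity. So on each residue class modulo a suitable integer, $Z(x)$ is eventually a finite sum $\sum f_j(x)q^{a_jx}$, with polynomials $f_j$ and distinct real $a_j$. Comparing with \eqref{order} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}(2)]
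Now $\ind(N)=n(1-p^{-\ell(N)})$. Scale a type on an extreme ray so that its last jump is $1$. It is then equal to some $M_j$ on $(p^{-j},p^{1-j}]$, an interval of length $w_j=\kappa p^{1-j}$. We have $M_j\le P[p^j]$ and $p^{j-1}M_j\le M_1\neq0$. Put
\[
X=\sum w_j\ell(M_j),\qquad Y=\sum w_j(1-|M_j|^{-1}).
\]
Let $X+\delta$ and $Y+E$ be the corresponding sums for the admissible type given by the groups $P[p^j]$. It suffices to show that $XE<\delta Y$ whenever $\delta>0$, for then this last type spans the only optimal ray.

Put $s=\ell(M_1)$ and $d_j=\ell(P[p^j]/M_j)$, so that $\delta=\sum w_jd_j$. We have $\ell(P[p^j]/P[p^{j-1}])\le s+d_j$, with strict inequality for large $j$. Partial summation gives $X+\delta<(s+\delta)/\kappa$. Hence
\[
X<\frac{ps+\delta}{p-1},\qquad Y\ge1-p^{-s},\qquad
E=\sum\frac{w_j(1-p^{-d_j})}{|M_j|}\le p^{-s}\min\{\kappa\delta,1\}.
\]
So $XE<p^{-s}\delta\,(s+\frac1{p-1})$. This is at most $\delta Y$ unless $p=2$ and $s=1$.

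Let $p=2$ and $s=1$. If $M_2=M_1$, then all $M_j$ are equal, by the shape of the extreme rays. In that case $X=1$, $Y=1/2$ and $E\le\delta/4$, which suffices. Otherwise $|M_j|\ge4$ for $j\ge2$, so $Y\ge5/8$. For integers $d\geq0$ we have $1-2^{-d}\le\min\{\frac d2,\frac{d+1}4,\frac{d+4}8,1\}$, and therefore
\[
E\le\min\Big\{\frac\delta4,\ \frac{2\delta+1}{16},\ \frac{2\delta+5}{32},\ \frac38\Big\}.
\]
These four bounds give $(2+\delta)E\le5\delta/8$ for $\delta$ in $[0,\frac12]$, $[\frac12,2]$, $[2,3]$ and $[3,\infty)$ respectively. Since $X<2+\delta$, we are done.
\end{proof}

\section{Counting for Arbitrary Groups}\label{sec:all}

\subsection{Extensions and volumes}
Put $k=\F_q$ and $r=|G|$. Let $G$ permute variables $X_\sigma$, $\sigma\in G$, by left translation, and define
\[
B:=k[X_\sigma]^G,\quad \prod_\sigma(T-X_\sigma)=T^r+c_1T^{r-1}+\dots+c_r,\quad \Delta:=\prod_{\sigma\ne\sigma'}(X_\sigma-X_{\sigma'}).
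\]
The domain $B$ is finite over $k[c]$, and $B[1/\Delta]$ is \'etale over $k[c]$. The ring $k[X_\sigma,1/\Delta]$ is a $G$-Galois algebra over $B[1/\Delta]$, generated by $X_1$.

Let $\Omega$ be the set of $k$-algebra homomorphisms $x\colon B\to\cO$ with $\Delta(x)\ne0$. The map $c\colon\Omega\to\cO^r$ is a local analytic isomorphism with bounded fibres. Let $\mu$ be the pullback of the normalised Haar measure.

Points of $\Omega$ correspond, via $X_\sigma\mapsto\sigma\vartheta$, to isomorphism classes of pairs $(M,\vartheta)$, where $M$ is a $G$-Galois algebra over $F$ and $\vartheta\in\cO_M$ generates $M$. The classes of those $M$ that are fields correspond to conjugacy classes of surjections $\Gamma\to G$. For such a field put $d_M:=\disc(M/F)$. Let $\Omega_M$ be the set of points belonging to $M$, and $\Omega_M^\circ$ the subset where $\cO[\vartheta]=\cO_M$.

\begin{lem}\label{mass}
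We have $r^{-1}q^{-r-d_M}\le\mu(\Omega_M^\circ)\le\mu(\Omega_M)\le q^{-d_M}$.
\end{lem}

\begin{proof}
The map $\vartheta\mapsto x$ is at most $r$ to one. In an integral basis $(e_j)$, the Jacobian of $\vartheta\mapsto c$ is, up to sign, $\det(\sigma e_j)$ times the Vandermonde determinant of the $\sigma\vartheta$. Its valuation is at least $d_M$, with equality when $\cO[\vartheta]=\cO_M$. By Nakayama's lemma, such $\vartheta$ fill at least one coset of $t\cO_M$.
\end{proof}

\subsection{Large families}
Let $R:=k[[t,z_1,\dots,z_r]]$. The next proposition finds a power series family through a point of a given set whose volume is nearly as large as that of the whole set.

\begin{pro}\label{poly}
Let $E_m\subset\Omega$ be measurable sets, indexed by infinitely many positive integers $m$, with $\mu(E_m)\ge q^{-\gamma m-o(m)}$. Let $\varepsilon>0$. For infinitely many $m$ there is a $k$-algebra homomorphism $\xi\colon B\to R$ such that:
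\begin{enumerate}
\item[(a)] the point $x:=\xi|_{z=0}$ lies in $E_m$, and $\xi(c_i)\equiv c_i(x)\bmod t$;
\item[(b)] $\xi(\Delta)\in\Delta(x)R^\times$, and $\det(\partial\xi(c_i)/\partial z_j)\in t^JR^\times$ with $J\le(\gamma+\varepsilon)m$;
\item[(c)] there are $y_1,\dots,y_r\in B$ with $\xi(y_i)=y_i(x)+b_iz_i$ and $0\ne b_i\in\cO$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $K$ be the fraction field of $B$. We call $y\in B^r$ a \emph{coordinate system} if $j(y):=\det(\partial y_i/\partial c_l)\in B[1/\Delta]$ is non-zero, and we then put $W(y):=y_1\cdots y_r/j(y)$.

\smallskip\noindent\emph{Step 1: a limit valuation.}
For $0\ne g\in B$ there is a $C>0$ such that
\begin{equation}\label{sub}
\mu\{x:\ v(g(x))\ge s\}\le Cq^{-s/C}\qquad(s\ge0).
\end{equation}
Indeed, $g$ divides a non-zero element of $k[c]$, so it suffices to treat polynomials on $\cO^r$. We use induction on the number of variables. Let $d\geq1$ be the degree in the last variable. Either the leading coefficient has valuation at least $s/2$, or the last variable is within $q^{-s/(2d)}$ of one of the $d$ roots.

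Let $y$ be a coordinate system. Consider the set where $j(y)\neq0$, $v(y_i)=s_i$ for all $i$, and $v(W(y))\ge A$. On it we have $|j(y)|\ge q^{A-\sum s_i}$. The \'etale map $y$ sends it, with bounded fibres, into a set of measure at most $q^{-\sum s_i}$. So its measure is $O_y(q^{-A})$.

Put $\gamma':=\gamma+\varepsilon/2$. By \eqref{sub}, the set where $v(g)>C_gm$ has measure $o(\mu(E_m))$ for a suitable $C_g$. Apply this to the $y_i$ and to $\Delta^ij(y)\in B$ for some large $i$, and sum over the $O(m^r)$ remaining tuples $(s_1,\dots,s_r)$. We find that the set where $W(y)$ is undefined or $v(W(y))>\gamma'm$ also has measure $o(\mu(E_m))$.

Since $B$ is countable, a diagonal argument gives points $x_m\in E_m$ which avoid each of these sets for large $m$. After passing to a subsequence, the finite limit
\[
w(g):=\lim v(g(x_m))/m
\]
exists for all $g\in K^\times$. This is a real valuation, non-negative on $B$, and $w(W(y))\le\gamma'$ for all coordinate systems $y$.

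\smallskip\noindent\emph{Step 2: first derivatives.}
Put $\eta:=\varepsilon/(5pr^2)$. Fix $y$ with $w(W(y))>\sup_{y'}w(W(y'))-\eta$. It is a separating transcendence basis of $K/k$, hence a $p$-basis. Let $\theta_i:=y_i\,\partial/\partial y_i$. If $g\in B$ and $\theta_ig\neq0$, then replacing $y_i$ by $g$ multiplies $W(y)$ by $g/\theta_ig$. Hence
\begin{equation}\label{first}
w(\theta_ig)\ge w(g)-\eta.
\end{equation}
By the quotient rule, this holds for all $g\in K$.

\smallskip\noindent\emph{Step 3: Taylor coefficients.}
There is a unique $k$-algebra homomorphism $\cT\colon K\to K[[z]]$, $g\mapsto\sum_Ig_Iz^I$, with $g_0=g$ and $\cT(y_i)=y_i(1+z_i)$. The ring $B':=B[1/\Delta,1/j(y)]$ is \'etale over $k[y]$, so $\cT(B')\subset B'[[z]]$. With $\eta':=pr\eta$, we claim that
\begin{equation}\label{taylor}
w(g_I)\ge w(g)-\eta'|I|\qquad(g\in K).
\end{equation}

For a power $Q$ of $p$, write $g=\sum_Lh_L^Qy^L$ with multi-indices $0\le L_i<Q$. For $Q=p$ we have
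\[
h_L^py^L=\prod_i\big(1-(\theta_i-L_i)^{p-1}\big)g.
\]
By \eqref{first}, this element has valuation at least $w(g)-r(p-1)\eta$. Applying this in turn to the $h_L$, we get by induction
\[
w(h_L^Qy^L)\ge w(g)-r(Q-1)\eta.
\]
For $I\ne0$ choose $Q$ with $|I|<Q\le p|I|$. The series $\cT(h_L^Q)$ has no non-constant terms of degree less than $Q$. Hence $g_I=\sum_L\binom LIh_L^Qy^L$, and \eqref{taylor} follows.

\smallskip\noindent\emph{Step 4: specialisation.}
For large $m$ put $\nu:=\lceil2\eta'm\rceil$, and define
\[
\xi\colon B'\to F[[z]],\qquad \xi(g):=\sum_Ig_I(x_m)\,t^{\nu|I|}z^I.
\]
We claim that for each fixed $0\ne g\in B$ and all large $m$,
\begin{equation}\label{unit}
\xi(g)\in g(x_m)(1+tR).
\end{equation}
For a given $m$, the estimate \eqref{taylor} controls only finitely many coefficients. We obtain the others from Hensel's lemma.

Choose a polynomial $\Phi$ over $k$ with $\Phi(y,g)=0$ and $g':=\Phi'(y,g)\ne0$, the derivative being taken in the last variable. Choose an integer $D$ with $D\eta'>w(g)+2w(g')$, and put $h:=\sum_{|I|<D}g_Iz^I$. The series whose $I$-th coefficient has valuation at least $-\eta'|I|$ for all $I$ form a ring. It contains $h$ and the $\cT(y_i)$, hence also the polynomials $\Phi(\cT y,h)$ and $\Phi'(\cT y,h)$. In degrees below $D$, these agree with $0$ and $\cT(g')$ respectively.

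Now evaluate at $x_m$ and substitute $t^\nu z$ for $z$. Let $\tilde h$ be the image of $h$. Only finitely many coefficients are involved, and those of degree at least $D$ acquire valuation at least $(D\eta'-o(1))m$. Using \eqref{taylor} in lower degrees, we obtain for large $m$
\begin{gather*}
\tilde h\in g(x_m)(1+tR),\qquad \Phi'(\xi y,\tilde h)\in g'(x_m)(1+tR),\\
\Phi(\xi y,\tilde h)\in g'(x_m)^2\,\mathfrak b,\quad\text{where }\mathfrak b:=t\,g(x_m)\,(z_1,\dots,z_r)R.
\end{gather*}
Hensel's lemma \cite[Thm.~7.3]{Eis} gives a root of $\Phi(\xi y,\cdot)$ in $\tilde h+\mathfrak b$. This root and $\xi(g)$ both lift the simple root $g(x_m)$ from $F$ to $F[[z]]$. They are therefore equal, which proves \eqref{unit}.

Apply \eqref{unit} to generators of $B$, to the $c_i$, to $\Delta$, and to some $\Delta^ij(y)\in B$. We get $\xi(B)\subset R$, part (a), and the first half of (b). Part (c) holds because $\xi(y_i)=y_i(x_m)(1+t^\nu z_i)$. Finally, the chain rule gives
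\[
\det\big(\partial\xi(c_i)/\partial z_j\big)=\frac{t^{r\nu}\prod y_i(x_m)}{\xi(j(y))}\in t^{r\nu}\,W(y)(x_m)\,R^\times.
\]
Hence $J\le(2r\eta'+\gamma'+o(1))m\le(\gamma+\varepsilon)m$ for large $m$.
\end{proof}

\subsection{Rescaling a family}

\begin{pro}\label{scale}
Let $\xi$ be as in Proposition~\ref{poly}, and suppose that $\xi|_{z=0}\in\Omega_M^\circ$ for a field $M$ of type $\tau$. For every positive integer $s$ coprime to $r$, there are at least $q^{s(d_M-r-J)-r}$ surjections of type $s\tau\colon u\mapsto\tau(u/s)$.
\end{pro}

\begin{proof}
Let $S:=R[T]/(T^r+\xi(c_1)T^{r-1}+\dots+\xi(c_r))$. It has dimension $r+1$, and $S/(z)=\cO_M$. So $S$ is a complete regular local ring, and in particular it is factorial. By Proposition~\ref{poly}(b), $S[1/t]$ is a $G$-Galois algebra over $R[1/t]$. The action of $G$ preserves $S$, which is the integral closure of $R$.

Let $e$ be the ramification index of $M/F$ and $k'\subset S$ the residue field of $M$. By Proposition~\ref{poly}(a) we have $S/tS=(\cO_M/t)[[z]]$, whose reduced quotient is $k'[[z]]$. So $t$ has a single prime factor $\Pi$ in $S$, and $S=k'[[\Pi,z]]$. Setting $z=0$ shows that $t\in\Pi^eS^\times$.

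Let $\sigma\ne1$ belong to the inertia group of $M$. It fixes $k'$ and $z$, so it acts trivially modulo $\sigma\Pi-\Pi$. Since $S[1/t]$ is a Galois algebra, this element is invertible in $S[1/t]$. Thus
\begin{equation}\label{break}
\sigma\Pi/\Pi-1\in\Pi^{i(\sigma)}S^\times
\end{equation}
for some $i(\sigma)\ge0$. Setting $z=0$ identifies $i(\sigma)$ with the lower ramification break of $\sigma$ in $M$.

For $\zeta\in(t\cO)^r$, compose $\xi$ with the map $R\to\cO$ given by $t\mapsto t^s$, $z\mapsto\zeta$. This gives a point $x_\zeta\in\Omega$, with Galois algebra $M_\zeta=S\otimes_RF$. Each field factor of $M_\zeta$ contains $k'$ and an element of valuation $s/e$. As $\gcd(s,e)=1$ and $e[k':k]=r$, the algebra $M_\zeta$ is a field. It has the same ramification index, residue field and inertia group as $M$.

Choose integers with $as+be=1$. Then $\varpi=\Pi^at^b$, formed in $M_\zeta$, is a uniformiser, and $\sigma\varpi/\varpi=(\sigma\Pi/\Pi)^a$. If $i(\sigma)>0$, then $p\mid e$ and so $p\nmid a$. By \eqref{break}, the break of $\sigma$ in $M_\zeta$ is then $s\,i(\sigma)$. If $i(\sigma)=0$, then $\sigma$ is not a $p$-element, so its break is again zero. Hence $M_\zeta$ has type $s\tau$, and
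\[
d_{M_\zeta}=[k':k]\sum_\sigma(s\,i(\sigma)+1)\ge s(d_M-r).
\]

The analytic map $\zeta\mapsto x_\zeta$ is injective by Proposition~\ref{poly}(c), and its Jacobian has valuation $sJ$. So its image has measure $q^{-r-sJ}$. By Lemma~\ref{mass}, each isomorphism class accounts for at most $q^{-s(d_M-r)}$ of this measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Put $\alpha:=\limsup x^{-1}\log_qZ(x)$. The upper bounds follow from \eqref{upperall}. The lower bounds follow from Lemma~\ref{lower} and Corollary~\ref{lowerel}, applied to the ray spanned by $[A]$. In particular $0<\alpha<\infty$. It remains to show that the limit inferior is at least $\alpha$.

There are only polynomially many integral types with $\ind(\tau)\le m$. For each of them, $d_M$ takes at most $r$ values, all of size $O(m)$. So for infinitely many $m$ there are $q^{\alpha m+o(m)}$ classes of fields $M$ with a common type $\tau_m$, where $\ind(\tau_m)\le m$, and with a common discriminant exponent $d_M=d_m$. We may assume that $d_m/m$ converges to some $\lambda$.

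Let $E_m$ be the union of the corresponding sets $\Omega_M^\circ$. By Lemma~\ref{mass}, Proposition~\ref{poly} applies with $\gamma=\lambda-\alpha$. Given $0<\varepsilon<\alpha/2$, it yields one $m$ and one family $\xi$ with
\[
d_m-r-J\ge(\alpha-2\varepsilon)m.
\]
Fix these. Proposition~\ref{scale} and \eqref{disc} give
\[
Z(sm+n)\ge q^{(\alpha-2\varepsilon)sm-r}\qquad\text{for all positive }s\equiv1\bmod r.
\]
Since $Z$ is non-decreasing, $\liminf x^{-1}\log_qZ(x)\ge\alpha-2\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{ALWW25}
\bibitem[ALWW25]{ALWW} B.~Alberts, R.~Lemke Oliver, J.~Wang, M.~M.~Wood, \emph{Inductive methods for counting number fields}, preprint, 2025.
\bibitem[Can20]{Can} E.~Canton, \emph{Berkovich log discrepancies in positive characteristic}, Pure Appl. Math. Q. 16 (2020).
\bibitem[Clu26]{Clu} R.~Cluckers, \emph{From cell decomposition to motivic integration, Hensel minimality, and point counting}, arXiv:2610.09852.
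\bibitem[Eis95]{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem[ELM04]{ELM} L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, \emph{Contact loci in arc spaces}, Compos. Math. 140 (2004).
\bibitem[Gre19]{Gre} P.~Gressman, \emph{On the Oberlin affine curvature condition}, Duke Math. J. 168 (2019).
\bibitem[GS25]{GS} F.~Gundlach, B.~Seguin, \emph{Counting two-step nilpotent wildly ramified extensions of function fields}, arXiv:2502.18207.
\bibitem[Gun26]{Gun} F.~Gundlach, \emph{Multivariate counting of wild abelian extensions}, arXiv:2607.27364.
\bibitem[KM20]{KM20} J.~Kl\"uners, R.~M\"uller, \emph{The conductor density of local function fields with abelian Galois group}, J. Number Theory 212 (2020).
\bibitem[KM26]{KM26} J.~Kl\"uners, R.~M\"uller, \emph{Counting Frobenius extensions over local function fields}, arXiv:2604.02152.
\bibitem[Lag10]{Lag} T.~Lagemann, \emph{Asymptotik wild verzweigter abelscher Funktionenk\"orper}, PhD thesis, TU Berlin, 2010.
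\bibitem[Mal04]{Mal} G.~Malle, \emph{On the distribution of Galois groups II}, Experiment. Math. 13 (2004).
\bibitem[M\"ul23]{Mue} R.~M\"uller, \emph{On the asymptotics of wildly ramified local function field extensions}, PhD thesis, Paderborn, 2023.
\bibitem[OP10]{OP} A.~Obus, R.~Pries, \emph{Wild cyclic-by-tame extensions}, arXiv:0807.4790.
\bibitem[Pri04]{Pri} R.~Pries, \emph{Equiramified deformations of covers in positive characteristic}, arXiv:math/0403056.
\bibitem[Seg26]{Seg} B.~Seguin, \emph{Twisted Artin--Schreier theory I: $(C_p\rtimes C_{p-1})$-extensions of local function fields}, arXiv:2610.21871.
\bibitem[Ser78]{Ser78} J.-P.~Serre, \emph{Une ``formule de masse'' pour les extensions totalement ramifi\'ees de degr\'e donn\'e d'un corps local}, C. R. Acad. Sci. Paris 286 (1978).
\bibitem[Ser79]{Ser79} J.-P.~Serre, \emph{Local fields}, Springer, 1979.
\bibitem[Ser97]{Ser97} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.
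\bibitem[Tem16]{Tem} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and tropical geometry, Springer, 2016.
\bibitem[TY26]{TY} J.~Tavernier, T.~Yasuda, \emph{The McKay correspondence and local heights for wild-by-tame split metacyclic groups}, arXiv:2605.04697.
\bibitem[Yas17]{Yas} T.~Yasuda, \emph{The wild McKay correspondence and $p$-adic measures}, J. Eur. Math. Soc. 19 (2017).
\bibitem[Zhu13]{Zhu} Z.~Zhu, \emph{Log canonical thresholds in positive characteristic}, arXiv:1308.5445.
\end{thebibliography}
\end{document}
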